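\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=32mm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{label=\normalfont(\arabic*)}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{setup}[lemma]{Setup}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\OO}{\mathscr O}
\newcommand{\PP}{\mathbf P}
\newcommand{\ZZ}{\mathbf Z}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\FF}{\mathbf F}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\Ga}{\mathbf G_a}
\newcommand{\g}{\mathfrak g}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
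\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[Vanishing of central Hodge numbers]{The vanishing of central Hodge numbers in positive and mixed characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every prime $p$, we construct a smooth proper rigid-analytic variety over $\QQ_p$ of positive dimension with projective reduction and $h^{1,1}=0$, answering a question of Petrov. In characteristic $p$, we construct smooth projective varieties with $h^{1,1}=0$ in every dimension $n\ge3$, and we show that every Lefschetz inequality between Hodge numbers of degree less than $n$ can fail. We also determine all possible Hodge numbers of degree two in these dimensions.
\end{abstract}

\maketitle

\section{Introduction}
Write $h^{i,j}(X)=\dim H^j(X,\Omega^i_X)$. On a compact K\"ahler manifold $X$ of dimension $n$, cup product with the K\"ahler class forces two families of inequalities:
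\begin{enumerate}
\item\label{cond:central} $h^{m,m}(X)\ge1$ for $0\le m\le n$ (positivity of the central Hodge numbers);
\item\label{cond:lefschetz} $h^{i,j}(X)\le h^{i+1,j+1}(X)$ for $i+j\le n-2$ (the Lefschetz inequalities).
\end{enumerate}
Li \cite{Li} proposed that the $p$-adic counterparts of compact K\"ahler manifolds are the smooth proper rigid-analytic varieties with \emph{projective reduction}, that is, those having a formal model with projective special fibre. Hansen and Li \cite{HL} proved that they satisfy $h^{1,0}=h^{0,1}$. Petrov \cite{Pet} showed that they can violate Hodge symmetry in degrees $\ge3$. He then asked whether such a variety of positive dimension can have $h^{1,1}=0$ \cite[Question~1]{Pet}, which would leave no room for a K\"ahler class.

We show that this happens for every prime, even with good reduction:

\begin{thm}\label{thm:rigid}
Let $p$ be a prime. There exists a smooth proper formal scheme $\mathfrak X$ over $\ZZ_p$ of positive relative dimension, with projective and geometrically connected special fibre, such that
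\[
H^1(\mathfrak X,\Omega^1_{\mathfrak X/\ZZ_p})=0.
\]
Both its special fibre and its rigid-analytic generic fibre have $h^{1,1}=0$.
\end{thm}

The special fibre raises the question of what remains of \ref{cond:central} and \ref{cond:lefschetz} for smooth projective varieties in characteristic $p$. The Chern class of an ample line bundle can certainly vanish in $H^1(X,\Omega_X^1)$, as it does for any $p$-th power. To our knowledge, however, no example was known in which the whole group vanishes. The usual source of pathologies is the Godeaux--Serre construction \cite{Ser}, developed for non-reduced group schemes by Antieau, Bhatt, and Mathew \cite[Thm.~1.2]{ABM}. It approximates the classifying stack of $K\times\Gm$ for a finite group scheme $K$, and the factor $\Gm$ forces \ref{cond:central} and \ref{cond:lefschetz} to hold below the middle degree.

Replacing $K\times\Gm$ by a group scheme that is not a product gives the following two results.

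\begin{thm}\label{thm:central}
Let $k$ be an algebraically closed field of positive characteristic, and let $n\ge3$. There exists a smooth projective $k$-variety $X$ of dimension $n$ with
\[
h^{m,m}(X)=0
\]
for all odd $m$ with $0<m<n/2$.
\end{thm}

It follows that for every $m\ge1$, odd or even, $h^{m,m}$ vanishes on some smooth projective variety of dimension $\ge2m$ (see Corollary~\ref{cor:middle}).

\begin{thm}\label{thm:lefschetz}
Let $k$ be an algebraically closed field of positive characteristic, and let $i,j\ge0$ and $n\ge i+j+3$. There exists a smooth projective $k$-variety $X$ of dimension $n$ with
\[
h^{i,j}(X)>h^{i+1,j+1}(X).
\]
If $(i,j)\ne(0,0)$, there is a sequence of such varieties on which $h^{i+1,j+1}$ is constant and $h^{i,j}$ tends to infinity.
\end{thm}

Simpson's construction problem \cite{Sim} asks, in particular, which Hodge numbers can occur in a given degree. Over $\mathbf C$, Schreieder \cite[\S7]{Sch} proved that the only constraints in degree two are $h^{2,0}=h^{0,2}$ and $h^{1,1}\ge1$. In positive characteristic both disappear, but a different constraint takes their place:

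\begin{thm}\label{thm:two}
Let $k$ be an algebraically closed field of positive characteristic, let $n\ge3$, and let $a,b,c\ge0$ be integers. There exists a smooth projective $k$-variety of dimension $n$ with
\[
(h^{2,0},h^{1,1},h^{0,2})=(a,b,c)
\]
if and only if $b>0$ or $ac>0$.
\end{thm}

We do not know whether a surface can have $h^{1,1}=0$, or whether $h^{m,m}$ can vanish for even $m<n/2$. The Lefschetz inequalities with $i+j=n-2$ are not covered by Theorem~\ref{thm:lefschetz}.

For Theorem~\ref{thm:rigid} we follow Petrov \cite{Pet} in using non-algebraisable formal abelian schemes with a finite group action. In his construction the action is made free by multiplying with a complete intersection, whose hyperplane class contributes to $h^{1,1}$. We make it free by adding translations instead, as in the construction of flat manifolds with first Betti number zero \cite{HS}.

The other theorems use the group scheme $H\subseteq\SL_2$ generated by a Frobenius kernel and a maximal torus. An $H$-torsor provides a line bundle $\mathscr L$ such that $\mathscr L\oplus\mathscr L^{-1}$ is a Frobenius pullback, so $\mathscr L$ has a connection and its Chern class in Hodge cohomology is zero. The main step is to approximate the classifying stack of $H$ by smooth projective varieties on which $\mathscr L$ itself is ample, so that no additional hyperplane class appears (see Proposition~\ref{prop:approx}).

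Section~\ref{sec:lemmas} introduces the Hodge series of a group scheme and computes some examples. Theorem~\ref{thm:rigid} is proved in Section~\ref{sec:formal}, which can be read independently. The approximation result occupies Section~\ref{sec:approx}. We apply it to Theorems~\ref{thm:central} and~\ref{thm:two} in Section~\ref{sec:central}, and to Theorem~\ref{thm:lefschetz} in Section~\ref{sec:lefschetz}. The Appendix contains the facts we need about the Frobenius kernels of $\SL_2$.

\subsection*{Notation}
We fix an algebraically closed field $k$ of characteristic $p>0$. Varieties are integral. Exterior, symmetric, and divided powers are written $\Lambda^a$, $S^a$, and $D^a$. For an affine group scheme $H$, modules are rational representations and $H^*(H,-)$ is rational cohomology, as in \cite{Jan}. The coefficient of $x^iy^j$ in a power series $P$ is denoted $P^{i,j}$.

\section{Some lemmas on Hodge series}\label{sec:lemmas}
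All group schemes that we approximate come with an embedding of the following kind.

\begin{definition}
An \emph{admissible group} is a closed subgroup scheme $H$ of a smooth affine $k$-group $G$, not necessarily connected, such that $\Lie H=\Lie G$. Write $\g$ for this Lie algebra and $N$ for the cotangent space of $G/H$ at its base point. Both are $H$-modules. The \emph{Hodge series} of $H$ is
\[
P_H=\sum_{a,b,c\ge0}\dim H^c\big(H,\Lambda^aN\otimes S^b\g^*\big)\,x^{a+b}y^{b+c}.
\]
\end{definition}

Our groups will be finite, or extensions of $\Gm$ by a finite group scheme, so the coefficients are finite. The series records the Hodge cohomology of the classifying stack of $H$ (compare \cite[Thm.~3.1]{Tot}), but we only use the definition above. For example, $G=H=\Gm$ has Hodge series $(1-xy)^{-1}$, and a finite constant group $G=H$ has Hodge series $\sum_c\dim H^c(H,k)y^c$.

\begin{lemma}\label{lem:operations}
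Let $H\subseteq G$ and $H'\subseteq G'$ be admissible groups.
\begin{enumerate}
\item The group $H\times H'\subseteq G\times G'$ is admissible, and $P_{H\times H'}=P_HP_{H'}$.
\item Let $\Gamma$ be a finite group of order prime to $p$ that acts on $G$ and preserves $H$. Then $H\rtimes\Gamma\subseteq G\rtimes\Gamma$ is admissible, and its Hodge series is obtained by taking $\Gamma$-invariants in each cohomology group defining $P_H$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), both $N$ and $\g$ are direct sums, so the K\"unneth formula applies. In (2), the spaces $N$ and $\g$ are unchanged, and $H^c(H\rtimes\Gamma,-)=H^c(H,-)^\Gamma$ because taking $\Gamma$-invariants is exact.
\end{proof}

The next two lemmas supply finite groups that add classes in prescribed bidegrees.

\begin{lemma}\label{lem:degree-two}
There exist finite admissible groups $H_1$ and $H_2$ with
\[
P_{H_1}\equiv1+x^2,\qquad P_{H_2}\equiv1+y^2\pmod{(x,y)^3}.
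\]
\end{lemma}

\begin{proof}
Let $\Gamma\subseteq\SL_2(\ZZ)$ be cyclic of order $2$ if $p$ is odd, and of order $3$ if $p=2$. It has no non-zero invariants on $M=k^2$, which is self-dual, and it acts trivially on $\Lambda^2M$.

Set $H_1=\mu_p^2\rtimes\Gamma\subseteq\Gm^2\rtimes\Gamma$. Then $N\cong\g^*\cong M$, and $\mu_p^2$ has no higher cohomology. This gives the first formula.

Set $H_2=(\ZZ/p)^2\rtimes\Gamma$. The first cohomology of $(\ZZ/p)^2$ is $M$. The second is $\Lambda^2M\oplus M$ for odd $p$, and $S^2M$ for $p=2$. In both cases its $\Gamma$-invariants have dimension $1$.
\end{proof}

\begin{lemma}\label{lem:blocks}
Each of the following conditions is satisfied by some finite admissible group $H$.
\begin{enumerate}
\item\label{block:x} $P_H\equiv(1+x)^8\pmod{y^2}$.
\item\label{block:y} For a given $j\ge1$, we have $P_H\in\ZZ[[y]]$ and $P_H\equiv1+cy^j\pmod{y^{j+1}}$ for some $c>0$.
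\item\label{block:xy} For given $i,j\ge1$ with $(i,j)\ne(1,1)$, we have
\[
P_H\equiv1+x^iy^j+jx^{i+1}y^j\pmod{(x^{i+2},y^{j+2})}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{block:x}, let $H$ be the first Frobenius kernel of $G=\SL_3$. It is normal, so $N$ is a trivial module of dimension $8$. In every characteristic we have $\g=[\g,\g]$. This gives $(\g^*)^H=0$. It also gives $H^1(H,k)=\operatorname{Hom}(H,\Ga)=0$, since a homomorphism from a group of height one is determined by its derivative.

For \ref{block:y}, set $q=p^j$ and $H=\FF_q^j\rtimes\Gamma$, where
\[
\Gamma=\big\{(t_1,\ldots,t_j)\in(\FF_q^\times)^j\ \big|\ t_1\cdots t_j=1\big\}.
\]
An embedding $\FF_q\to k$ is a class in $H^1(\FF_q,k)$, and the product of these classes over the $j$ factors is non-zero and $\Gamma$-invariant. The algebra $H^*(\FF_q,k)$ is generated by classes of positive degree on which $t\in\FF_q^\times$ acts by some $t^{p^e}$. A monomial of degree $0<d<j$ in $H^*(\FF_q^j,k)$ does not involve all $j$ factors, so it can only be invariant if its weight on each factor is divisible by $q-1$. Some multiple of $q-1$ would then be a non-empty sum of fewer than $j$ powers of $p$. This is impossible: by reducing exponents modulo $j$ and merging $p$ equal terms into one, we arrive at the base $p$ expansion of $q-1$, which has $j(p-1)$ terms.

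For \ref{block:xy}, first consider $\alpha_p\subseteq\Ga$ with its scaling action. Here $N$ and $\g^*$ are trivial $\alpha_p$-modules of dimension $1$, with generators $s$ and $u$. By \cite[I.4.27]{Jan}, the cohomology defining $P_{\alpha_p}$ has a basis of monomials $\alpha^{\varepsilon}\beta^es^{\eta}u^b$ with $\varepsilon,\eta\in\{0,1\}$ and $e,b\ge0$, where
\[
\begin{array}{c|cccc}
&\alpha&\beta&s&u\\\hline
\text{bidegree}&(0,1)&(0,2)&(1,0)&(1,1)\\
\text{weight}&1&p&p&1
\end{array}
\]
The character $(t_1\cdots t_i)^pt_{i+1}\cdots t_{i+j}$ of $\Gm^{i+j}$ is primitive, so its kernel is a torus. Let $\Gamma$ be the $\ell$-torsion of this torus for a large prime $\ell$, and set $H=\alpha_p^{i+j}\rtimes\Gamma$. We must list the invariant monomials whose bidegree $(d,d')$ satisfies $d\le i+1$ and $d'\le j+1$. There are finitely many monomials in this range. So for $\ell\gg0$, the invariant ones are those of weight $pt$ on each of the first $i$ factors and of weight $t$ on each of the others, for some $t\ge0$.

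For $t=0$ we get the constant monomial. For $t=1$, each of the last $j$ factors is $\alpha$ or $u$. Each of the first $i$ factors is $s$, $\beta$, $\alpha u^{p-1}$, or $u^p$, and the last three are excluded by $d'\le j+1$. This contributes $x^iy^j+jx^{i+1}y^j$.

Finally, let $t\ge2$. Call $2d+d'$ the size of a monomial of bidegree $(d,d')$. On a single factor, the weight is at most $p/2$ times the size, and only $1$ and $\alpha$ have size less than $2$. Thus each of the first $i$ factors has size $\ge4$ and each of the others has size $\ge2$. Hence $4i+2j\le2(i+1)+(j+1)$, which forces the excluded case $(i,j)=(1,1)$.
\end{proof}

\section{Quotients of formal abelian schemes}\label{sec:formal}
We now prove Theorem~\ref{thm:rigid}. In this section we take $k=\overline{\FF}_p$.

Since $p^2+1>2$ is not divisible by $4$, it has an odd prime factor $\ell$. Then $p^2=-1$ in $\FF_\ell$, so the orbits of multiplication by $p$ on $\FF_\ell^\times$ have the form $\{\pm a,\pm pa\}$. Choosing one pair $\{\pm a\}$ from each orbit gives a subset $\Phi\subseteq\FF_\ell^\times$ with
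\begin{equation}\label{eq:Phi}
-\Phi=\Phi,\qquad \FF_\ell^\times=\Phi\sqcup p\Phi.
\end{equation}
Fix a primitive $\ell$-th root of unity $\omega\in W(k)$, and use the same letter for its image in $k$.

\begin{lemma}\label{lem:abelian}
There exists an abelian variety $A$ over $k$ of dimension $\ell-1$ with an automorphism $\zeta$ of order $\ell$ such that:
\begin{enumerate}
\item the eigenvalues of $\zeta^*$ on $H^0(A,\Omega^1_A)$ are the $\omega^a$ with $a\in p\Phi$;
\item the eigenvalues of $\zeta^*$ on $H^1(A,\OO_A)$ are the $\omega^b$ with $b\in\Phi$;
\item $\zeta$ fixes a point $z\in A(k)$ of order $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be a supersingular elliptic curve, and let $B=E\otimes_\ZZ\ZZ[\zeta]\cong E^{\ell-1}$, where $\ZZ[\zeta]$ is the $\ell$-th cyclotomic ring. Decompose
\[
M=H^1_{\mathrm{cris}}(B/W(k))=\bigoplus_{a\in\FF_\ell^\times}M_a
\]
into the $\omega^a$-eigenspaces of $\zeta^*$, each of rank $2$. Frobenius is semilinear, so $FM_a\subseteq M_{pa}$. Supersingularity of $E$ gives $F^2M=pM$, hence $F^2M_a=pM_{p^2a}$. Define $M'=\bigoplus M'_a\subseteq M$ by
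\[
M'_a=M_a,\qquad M'_{pa}=FM_a\qquad(a\in\Phi).
\]
Then
\begin{equation}\label{eq:F}
FM'_a=\begin{cases}M'_{pa},&a\in\Phi,\\ pM'_{pa},&a\in p\Phi.\end{cases}
\end{equation}
In particular $pM'\subseteq FM'\subseteq M'$, so $M'$ is a $\zeta^*$-stable Dieudonn\'e submodule of finite colength. It corresponds to a $\ZZ[\zeta]$-linear isogeny $B\to A$ with $H^1_{\mathrm{cris}}(A/W(k))=M'$.

We have $H^1_{\mathrm{dR}}(A)=M'/pM'$, and $H^0(A,\Omega^1_A)$ is the kernel of $F$ on this space \cite{Oda}. By \eqref{eq:F}, this kernel is the sum of the eigenspaces indexed by $p\Phi$. The quotient is $H^1(A,\OO_A)$, which proves (1) and (2).

The endomorphism $1-\zeta$ has degree $\prod_a(1-\omega^a)^2=\ell^2$, which is prime to $p$. Its kernel therefore contains a non-zero point $z$, and $\ell z=(1+\zeta+\ldots+\zeta^{\ell-1})z=0$.
\end{proof}

Choose a finite field $\FF_q$ over which $(A,\zeta,z)$ is defined, and write $W=W(\FF_q)$ and $W_r=W/p^r$.

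\begin{lemma}\label{lem:lift}
The triple $(A,\zeta,z)$ lifts to a formal abelian scheme $\mathfrak A$ over $W$ with an automorphism $\zeta$ of order $\ell$ and a $\zeta$-invariant section $z$ of order $\ell$.
\end{lemma}

\begin{proof}
The deformation functor of $A$ is pro-represented by a power series ring over $W$ \cite[Thm.~2.2.1]{Oort}, and $\langle\zeta\rangle$ acts on it. The lifts to $W_{r+1}$ of a fixed $W_r$-point form a $\langle\zeta\rangle$-set whose cardinality is a power of $p$. Since $\ell\ne p$, one of them is fixed. By induction we obtain compatible deformations over all $W_r$ to which $\zeta$ lifts. Lifts of homomorphisms of abelian schemes along nilpotent thickenings are unique, so these automorphisms are compatible and have order $\ell$. Finally, $\mathfrak A[\ell]$ is \'etale, so $z$ has a unique lift in it, which must be $\zeta$-invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
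Let $\Gamma=\FF_\ell^2$. For each of the $\ell+1$ lines $C\subseteq\Gamma$, choose a basis $\phi_C,\psi_C$ of the dual of $\Gamma$ with $\ker\phi_C=C$. Let $\mathfrak A_C$ be a copy of $\mathfrak A$ on which $\gamma\in\Gamma$ acts by
\[
v\longmapsto\zeta^{\phi_C(\gamma)}v+\psi_C(\gamma)z.
\]
This is a group action because $\zeta z=z$ and $\ell z=0$. A non-zero $\gamma$ spans a line $C$, and it acts on $\mathfrak A_C$ by a translation that is non-trivial on the special fibre. The diagonal action on $\mathfrak B=\prod_C\mathfrak A_C$ is therefore free. The special fibre of $\mathfrak B$ is projective, so the quotient $\mathfrak Y=\mathfrak B/\Gamma$ exists. It is a smooth proper formal scheme of relative dimension $\ell^2-1$ over $W$, with projective special fibre.

Write $\mathfrak B_k$ and $Y$ for the geometric special fibres of $\mathfrak B$ and $\mathfrak Y$. Since $p\nmid|\Gamma|$, the Hodge cohomology of $Y$ is the $\Gamma$-invariant part of that of $\mathfrak B_k$. Translations act trivially on the Hodge cohomology of an abelian variety. So by Lemma~\ref{lem:abelian}, the characters of $\Gamma$ on $H^0(\mathfrak B_k,\Omega^1)$ are the $\omega^{a\phi_C}$ with $a\in p\Phi$, and those on $H^1(\mathfrak B_k,\OO)$ are the $\omega^{b\phi_{C'}}$ with $b\in\Phi$. None of them is trivial. A non-zero invariant in
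\[
H^1(\mathfrak B_k,\Omega^1)=H^0(\mathfrak B_k,\Omega^1)\otimes H^1(\mathfrak B_k,\OO)
\]
would give a relation $a\phi_C+b\phi_{C'}=0$. This forces $C=C'$ and $a=-b$, contradicting \eqref{eq:Phi}. Thus
\begin{equation}\label{eq:Y}
h^{1,0}(Y)=h^{0,1}(Y)=h^{1,1}(Y)=0.
\end{equation}

Let $\mathfrak X$ be the Weil restriction of $\mathfrak Y$ along the finite \'etale extension $W/\ZZ_p$, formed modulo each power of $p$ \cite[\S7.6]{BLR}. It is smooth and proper, and its geometric special fibre is a product of Galois conjugates of $Y$. This product is connected and projective, and it has $h^{1,1}=0$ by \eqref{eq:Y} and the K\"unneth formula.

The finitely generated $\ZZ_p$-module $L=H^1(\mathfrak X,\Omega^1_{\mathfrak X/\ZZ_p})$ satisfies $L/pL\subseteq H^1(\mathfrak X_{\FF_p},\Omega^1)=0$, so $L=0$. The corresponding cohomology group of the generic fibre is $L[1/p]=0$.
\end{proof}

\section{Approximation by projective varieties}\label{sec:approx}
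We now realise Hodge series by smooth projective varieties, in the following situation.

\begin{setup}\label{setup}
Let $H\subseteq G$ be an admissible group with a subgroup $T\cong\Gm$ and a character $\chi\colon H\to\Gm$. The \emph{weights} of an $H$-module are its weights for $T$. We assume that $\chi$ has positive weight and that $K=\ker\chi$ is finite.
\end{setup}

These conditions are preserved when $H$ is multiplied by a finite admissible group.

\begin{proposition}\label{prop:approx}
Let $H$ be as in Setup~\ref{setup}, and let $n\ge1$. There exists a smooth projective $k$-variety $X$ of dimension $n$ such that
\[
h^{i,j}(X)=P_H^{i,j}
\]
whenever $i+j<n$.
\end{proposition}

The variety $X$ will be the quotient of a punctured complete intersection in a representation of $H$. We take the weights of this representation very large, so that by the next lemma neither its coordinates nor the equations contribute to cohomology.

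\begin{lemma}\label{lem:weights}
There is a constant $\kappa\ge0$ such that $H^q(H,M)=0$ for every $H$-module $M$ whose weights are all less than $-q\kappa$.
\end{lemma}

\begin{proof}
Since $T$ surjects onto $H/K=\Gm$, we have $H^q(H,M)=H^q(K,M)^T$. The Hochschild complex exhibits the $T$-module $H^q(K,M)$ as a subquotient of $M\otimes k[K]^{\otimes q}$, where $T$ acts on $k[K]$ by conjugation. Take for $\kappa$ the largest weight of $k[K]$.
\end{proof}

\begin{lemma}\label{lem:construction}
Let $n,w\ge1$. There exist finite-dimensional $H$-modules $V$ and $E$ with all weights $\ge w$, and an equivariant morphism $f\colon V\to E$ with $f(0)=0$, such that:
\begin{enumerate}
\item the scheme $Z=f^{-1}(0)$ has dimension $n+1=\dim V-\dim E$;
\item $Y=Z\setminus\{0\}$ is an $H$-torsor over a smooth projective $k$-scheme $X$ of pure dimension $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $M_0$ be a faithful $H$-module, and set $M=(M_0\oplus k\oplus\chi)\otimes\chi^e$, with $e$ so large that all weights of $M$ are $\ge w$. An element acting trivially on $M$ lies in the kernels of $\chi^e$ and $\chi^{e+1}$, hence in $K$. So $M$ is again faithful. Let $V=\operatorname{Hom}(k^c,M)$, and let $V^\circ$ be the open subset of surjections. Then $H$ acts freely on $V^\circ$, and for $c\gg0$ the complement of $V^\circ$ has codimension greater than $n$.

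The ring $R=k[V]^K$ is finitely generated, $V\to\Spec R$ is finite, and it restricts to a $K$-torsor $V^\circ\to V^\circ/K$ over an open subset of $\Spec R$ \cite[\S12]{Mum}. The action of $H/K=\Gm$ gives a grading
\[
R_d=\big\{g\in k[V]\ \big|\ g(hv)=\chi(h)^dg(v)\big\},
\]
with $R_0=k$ and $R_d=0$ for $d<0$. Hence $\Proj R$ is projective of dimension $\dim V-1$. The image $\Sigma\subseteq\Proj R$ of $V\setminus(V^\circ\cup\{0\})$ is closed of codimension greater than $n$. The group $\Gm$ acts freely on $V^\circ/K$, so the latter is a $\Gm$-torsor over $\Proj R\setminus\Sigma$. Thus $V^\circ\to\Proj R\setminus\Sigma$ is an $H$-torsor. Its base is smooth, because regularity descends along faithfully flat morphisms.

Choose $d>0$ such that $R_d$ embeds $\Proj R$ in projective space, and let $f_1,\ldots,f_t\in R_d$ be general, where $t=\dim V-1-n$. Their common zero scheme $X\subseteq\Proj R$ misses $\Sigma$, and it is smooth of pure dimension $n$ by Bertini's theorem. Take $f=(f_1,\ldots,f_t)$ and $E=(\chi^d)^{\oplus t}$. The weight of $\chi^d$ is at least $w$ since $f_1$ is not constant, and $Y$ is the scheme-theoretic preimage of $X$.
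\end{proof}

For a finite-dimensional $H$-module $M$, write $M_X$ for the vector bundle on $X$ associated with the torsor $Y\to X$.

\begin{lemma}\label{lem:bundles}
In the situation of Lemma~\ref{lem:construction}, let $M$ be a finite-dimensional $H$-module whose weights are all less than $w-n\kappa$. Then $H^q(X,M_X)\cong H^q(H,M)$ for $q<n$.
\end{lemma}

\begin{proof}
The affine scheme $Z$ is a complete intersection, so it has depth $n+1$ at the origin. Hence $H^0(Y,\OO_Y)=k[Z]$ and $H^b(Y,\OO_Y)=0$ for $0<b<n$. The descent spectral sequence
\[
H^a\big(H,H^b(Y,\OO_Y)\otimes M\big)\Longrightarrow H^{a+b}(X,M_X)
\]
gives $H^q(X,M_X)=H^q(H,k[Z]\otimes M)$ for $q<n$. As an $H$-module, $k[Z]=k\oplus I$, where the ideal $I$ of the origin has weights $\le-w$. The summand $I\otimes M$ contributes nothing by Lemma~\ref{lem:weights}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:approx}]
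Let $w_0\ge0$ be an upper bound for the weights of all $\Lambda^aN\otimes S^b\g^*$ with $a+b\le n$. Apply Lemma~\ref{lem:construction} with $w>w_0+n\kappa$. Call a vector bundle on $X$ \emph{negligible} if it is an iterated extension of bundles $M_X$ for which all weights of $M$ are $\le w_0-w$. By Lemmas~\ref{lem:weights} and~\ref{lem:bundles}, a negligible bundle has no cohomology in degrees less than $n$.

The scheme $Y$ may be singular, so we describe $\Omega^1_X$ through the $G$-torsor $Q=G\times^HY$ over $X$, which is smooth. The $G$-equivariant bundle $\Omega^1_Q$ descends to a bundle $\mathscr A$ on $X$, which sits in the Atiyah sequence
\begin{equation}\label{eq:atiyah}
0\to\Omega^1_X\to\mathscr A\to\g^*_X\to0.
\end{equation}
Now $Q$ is a locally closed subscheme of the vector bundle $G\times^HV$ over $G/H$. The restriction of $\Omega^1_{G\times^HV}$ to $Q$ descends to a bundle $\mathscr B$ on $X$, and the projection to $G/H$ gives
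\begin{equation}\label{eq:relative}
0\to N_X\to\mathscr B\to V^*_X\to0.
\end{equation}
Away from the zero section, $Q$ is cut out by $f$ and has codimension $\dim E$. Its conormal sequence therefore descends to
\begin{equation}\label{eq:conormal}
0\to E^*_X\to\mathscr B\to\mathscr A\to0.
\end{equation}
The composite $N_X\to\mathscr A\to\g^*_X$ is dual to the infinitesimal action of $\g$ on $G/H$. It is zero, because $\Lie H=\g$.

Fix $i<n$. By \eqref{eq:atiyah}, the bundle $\Omega^i_X$ is quasi-isomorphic to the Koszul complex $\mathscr K^\bullet$ with
\[
\mathscr K^b=\Lambda^{i-b}\mathscr A\otimes S^b\g^*_X\qquad(0\le b\le i).
\]
Let $\mathscr K_0^\bullet$ be the complex with terms $\mathscr K_0^b=(\Lambda^{i-b}N\otimes S^b\g^*)_X$ and zero differential. Since $N_X\to\g^*_X$ vanishes, the map $N_X\to\mathscr A$ induces a morphism of complexes $\mathscr K_0^\bullet\to\mathscr K^\bullet$. We claim that its cone has no hypercohomology in degrees less than $n-i$.

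Put $a=i-b$. The dual Koszul complex of \eqref{eq:conormal} is a resolution
\[
0\to D^aE^*_X\to\ldots\to E^*_X\otimes\Lambda^{a-1}\mathscr B\to\Lambda^a\mathscr B\to\Lambda^a\mathscr A\to0.
\]
So the cone of $\mathscr K_0^b\to\mathscr K^b$ is quasi-isomorphic to the complex
\[
\Big[D^aE^*_X\to\ldots\to E^*_X\otimes\Lambda^{a-1}\mathscr B\to\Lambda^a\mathscr B/\Lambda^aN_X\Big]\otimes S^b\g^*_X
\]
in degrees $-a,\ldots,0$. Filter its terms using \eqref{eq:relative}. Each graded piece has positive degree in $E^*$ or in $V^*$, so all terms are negligible. This complex therefore has no hypercohomology in degrees less than $n-a$. Since $n-a+b\ge n-i$, the claim follows by filtering according to $b$.

For $j<n-i$, the claim and Lemma~\ref{lem:bundles} give
\[
H^j(X,\Omega^i_X)\cong\bigoplus_{b=0}^iH^{j-b}(X,\mathscr K_0^b)\cong\bigoplus_{b=0}^iH^{j-b}\big(H,\Lambda^{i-b}N\otimes S^b\g^*\big),
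\]
which has dimension $P_H^{i,j}$. In particular $h^{0,0}(X)=1$, so $X$ is a variety.
\end{proof}

\section{Central Hodge numbers}\label{sec:central}
The following group takes over the role of $\Gm$ in the Godeaux--Serre construction.

\begin{proposition}\label{prop:SL2}
For every $n\ge1$, there is a group $H_0$ as in Setup~\ref{setup} whose Hodge series $P_0$ satisfies:
\begin{enumerate}
\item\label{SL2:rows} $P_0\equiv1+x^2\pmod{y^2}$;
\item\label{SL2:02} $P_0^{0,2}=1$;
\item\label{SL2:odd} $P_0^{m,m}=0$ for all odd $m\le n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $G=\SL_2$ with diagonal torus $T$. Choose $r$ with $q=p^r>18n$, and let $F^r\colon G\to G$ raise the matrix entries to the $q$-th power. Set
\[
H_0=(F^r)^{-1}(T)=\left\{\begin{pmatrix}g_{11}&g_{12}\\g_{21}&g_{22}\end{pmatrix}\in\SL_2\ \middle|\ g_{12}^q=g_{21}^q=0\right\},\qquad\chi=g_{11}^q.
\]
The kernel of $\chi$ is the Frobenius kernel $G_r$, and $\Lie G_r=\g$, so we are in Setup~\ref{setup}. The map $F^r$ identifies $G/H_0$ with $G/T$. Hence $N=\chi^2\oplus\chi^{-2}$, and $\Lambda^2N$ is trivial.

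For a $G$-module $M$, the group $H^c(H_0,\chi^e\otimes M)$ is the weight space of weight $-e$ in $H^c(G_r,M)^{(-r)}$, in the notation of the Appendix. Corollary~\ref{cor:kernels} therefore gives $P_0^{0,2}=\dim H^2(H_0,k)=1$, as well as
\begin{align}
H^c\big(H_0,\Lambda^aN\otimes\nabla(\lambda)\big)&=0\qquad(c\le2,\ 0<\lambda\le2n),\label{eq:van1}\\
H^1(H_0,\Lambda^aN)&=0\label{eq:van2}
\end{align}
for all $a$. The part of $P_0$ of degree $0$ in $y$ is $\sum_a\dim(\Lambda^aN)^{H_0}x^a=1+x^2$. The part of degree $1$ in $y$ vanishes by \eqref{eq:van1} and \eqref{eq:van2}, since $\g^*\cong\nabla(2)$. This proves \ref{SL2:rows} and \ref{SL2:02}.

As $N$ has dimension $2$, we have
\[
P_0^{m,m}=\sum_{a=0}^{\min(2,m)}\dim H^a\big(H_0,\Lambda^aN\otimes S^{m-a}\g^*\big).
\]
Let $m\le n$ be odd. By Lemma~\ref{lem:symmetric}, the module $S^{m-a}\g^*$ is an iterated extension of modules $\nabla(\lambda)$ with $0\le\lambda\le2n$, and $\lambda=0$ occurs only for $a=1$. So \eqref{eq:van1} and \eqref{eq:van2} give \ref{SL2:odd}.
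\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:central}]
Apply Proposition~\ref{prop:approx} to the group $H_0$ of Proposition~\ref{prop:SL2}.
\end{proof}

\begin{corollary}\label{cor:middle}
For every even $m\ge2$, there is a smooth projective $k$-variety of dimension $2m$ with $h^{m,m}=0$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:central} gives a variety $X$ of dimension $2m-1$ with $h^{m-1,m-1}(X)=0$. Then $h^{m,m}(X)=0$ by Serre duality, so $h^{m,m}(X\times\PP^1)=0$ by the K\"unneth formula.
\end{proof}

\begin{corollary}
In each dimension $n\ge3$, there are smooth projective $k$-varieties with $h^{1,1}=0$ and arbitrarily large Picard number.
\end{corollary}

\begin{proof}
Propositions~\ref{prop:approx} and~\ref{prop:SL2} give a threefold $X$ with $h^{1,0}=h^{0,1}=h^{1,1}=0$. For $\rho\ge n/3$, the power $X^\rho$ has $h^{1,1}=0$ and Picard number at least $\rho$. A smooth hypersurface section of sufficiently large degree has the same Hodge numbers as the ambient variety in all degrees below its own dimension \cite[Cor.~2.5]{DP}. We can thus cut $X^\rho$ down to dimension $n$ while keeping $h^{1,1}=0$. The Picard number does not drop, by the Hodge index theorem.
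\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $H_1$ and $H_2$ be as in Lemma~\ref{lem:degree-two}. If $b>0$, apply Proposition~\ref{prop:approx} to $\Gm\times H_1^a\times H_2^c$. This realises $(a,1,c)$, and blowing up $b-1$ points gives $(a,b,c)$. If $b=0$ and $ac>0$, apply it to $H_0\times H_1^{a-1}\times H_2^{c-1}$ instead. This realises $(a,0,c)$, because $P_0\equiv1+x^2+y^2$ modulo $(x,y)^3$.

Conversely, let $X$ be smooth projective of dimension $n$ with $h^{1,1}(X)=0$. The Newton polygon of $H^d_{\mathrm{cris}}(X/W(k))[1/p]$ lies on or above the polygon defined by the Hodge numbers of degree $d$, with no assumption on torsion \cite[Thm.~8.39]{BO}. For $d=2m\le2n$, the $m$-th power of an ample class shows that $m$ is a Newton slope. Hence $h^{i,2m-i}(X)\ne0$ for some $i\le m$. For $m=1$ we obtain $h^{0,2}(X)>0$. For $m=n-1$, Serre duality gives $h^{n-1,n-1}(X)=0$, so that $h^{2,0}(X)=h^{n-2,n}(X)>0$.
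\end{proof}

\section{Lefschetz inequalities}\label{sec:lefschetz}

\begin{proof}[Proof of Theorem~\ref{thm:lefschetz}]
The case $(i,j)=(0,0)$ is contained in Theorem~\ref{thm:central}. In the other cases it suffices to construct $n$-dimensional varieties $X_s$, for $s\ge1$, such that $h^{i,j}(X_s)\to\infty$ and $h^{i+1,j+1}(X_s)$ does not depend on $s$.

First let $(i,j)=(1,1)$, so that $n\ge5$. Choose $X$ of dimension $n-2$ with $h^{1,1}(X)=0$, and let $X_s$ be the product of $X$ with the blowup of $\PP^2$ in $s$ points. The K\"unneth formula gives $h^{1,1}(X_s)=s+1$ and $h^{2,2}(X_s)=h^{2,2}(X)+1$.

In the remaining cases, we choose a finite group $H$ from Lemma~\ref{lem:blocks} and let $X_s$ be the variety obtained from $H_0\times H^s$ by Proposition~\ref{prop:approx}. Since $i+j+2<n$, both Hodge numbers in question are coefficients of $P_0P_H^s$. All series involved have non-negative coefficients, and $P_0^{1,0}=P_0^{0,1}=P_0^{1,1}=0$.

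If $j=0$, take $H$ as in Lemma~\ref{lem:blocks}\ref{block:x}. Then
\[
P_0P_H^s\equiv(1+x^2)(1+x)^{8s}\pmod{y^2},
\]
so $h^{i,0}(X_s)\ge\binom{8s}{i}$ and $h^{i+1,1}(X_s)=0$.

If $i=0$, take $H$ as in Lemma~\ref{lem:blocks}\ref{block:y}. Then $P_H^s=1+scy^j+c_sy^{j+1}+\ldots$ for some integer $c_s$. Hence $h^{0,j}(X_s)\ge s$, while
\[
h^{1,j+1}(X_s)=P_0^{1,j+1}+scP_0^{1,1}+c_sP_0^{1,0}=P_0^{1,j+1}.
\]

If $i,j\ge1$, take $H$ as in Lemma~\ref{lem:blocks}\ref{block:xy}. As $(i,j)\ne(1,1)$, the monomial $x^{2i}y^{2j}$ lies in $(x^{i+2},y^{j+2})$. Modulo this ideal we thus have $P_H^s\equiv1+sx^iy^j+sjx^{i+1}y^j$. Hence $h^{i,j}(X_s)\ge s$, while
\[
h^{i+1,j+1}(X_s)=P_0^{i+1,j+1}+sP_0^{1,1}+sjP_0^{0,1}=P_0^{i+1,j+1}.\qedhere
\]
\end{proof}

\appendix
\section*{Appendix. Cohomology of the Frobenius kernels of $\SL_2$}
\refstepcounter{section}
The computations below are consequences of a spectral sequence of Andersen and Jantzen \cite{AJ}; see \cite{Ngo} for a systematic study. We give proofs that include the case $p=2$.

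Let $G=\SL_2$, let $T$ be the diagonal torus, and let $B=TU$ be the lower triangular Borel subgroup. A subscript $r$ denotes the $r$-th Frobenius kernel. We identify the weights of $T$ with $\ZZ$ so that $k^2$ has weights $\pm1$. For $\lambda\ge0$ we have
\[
\nabla(\lambda):=\ind_B^G\lambda=S^\lambda(k^2),\qquad R^a\ind_B^G\lambda=0\quad(a>0).
\]
If $G_r$ acts trivially on a $G$-module $M$, then $M^{(-r)}$ denotes $M$ viewed as a module over $G/G_r\cong G$, and similarly for $B$.

By \cite[I.4.27]{Jan}, the algebra $H^*(U_r,k)$ has the following description. For odd $p$, it is the tensor product of an exterior algebra on generators of degree $1$ and weights $2,2p,\ldots,2p^{r-1}$ with a polynomial algebra on generators of degree $2$ and weights $2p,2p^2,\ldots,2p^r$. For $p=2$, it is a polynomial algebra on generators of degree $1$ and weights $2,4,\ldots,2^r$.

\begin{lemma}\label{lem:AJ}
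Let $\lambda\ge0$. The $G$-module $H^c(G_r,\nabla(\lambda))^{(-r)}$ has a filtration whose graded pieces are modules $\nabla(\mu)$ with $\mu\ge0$, one for each monomial in $H^c(U_r,k)$ of weight $p^r\mu-\lambda$.
\end{lemma}

\begin{proof}
By \cite[II.12.2]{Jan}, there is a spectral sequence
\[
R^a\ind_B^G\big(H^c(B_r,\lambda)^{(-r)}\big)\Longrightarrow H^{a+c}\big(G_r,\nabla(\lambda)\big)^{(-r)}.
\]
We have $H^c(B_r,\lambda)=(H^c(U_r,k)\otimes\lambda)^{T_r}$, so the composition factors of $H^c(B_r,\lambda)^{(-r)}$ are the weights $\mu$ in the statement. They are non-negative, so all terms with $a>0$ vanish and induction takes a composition series to the required filtration.
\end{proof}

\begin{corollary}\label{cor:kernels}
The following hold.
\begin{enumerate}
\item If $\lambda>0$ and $p^r>3^c\lambda$, then $H^c(G_r,\nabla(\lambda))=0$.
\item All weights of $H^1(G_r,k)^{(-r)}$ are odd.
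\item The zero weight space of $H^2(G_r,k)^{(-r)}$ has dimension $1$.
\end{enumerate}
\end{corollary}

\begin{proof}
A monomial of degree $c$ has weight $2p^{e_1}+\ldots+2p^{e_t}$ with $t\le c$ and $e_1\le\ldots\le e_t$. Set $\sigma_v=\lambda+2p^{e_1}+\ldots+2p^{e_v}$. Let $v\ge0$ be the first index with $p^{e_{v+1}}>\sigma_v$, or $v=t$ if there is none. If $\lambda>0$, then $0<\sigma_v\le3^v\lambda$, and $\sigma_t$ has the same $p$-adic valuation as $\sigma_v$. Under the assumption of (1), $\sigma_t$ is therefore not divisible by $p^r$, and Lemma~\ref{lem:AJ} applies.

Now take $\lambda=0$ in Lemma~\ref{lem:AJ}. For odd $p$, there are no graded pieces in degree $1$, and the only one in degree $2$ is $\nabla(2)$. For $p=2$, we get $\nabla(1)$ in degree $1$. In degree $2$ we get $\nabla(2)$, together with $\nabla(1)$ if $r\ge2$. This proves (2) and (3).
\end{proof}

\begin{lemma}\label{lem:symmetric}
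Let $\g=\Lie G$. Then $S^b\g^*$ has a filtration with graded pieces $\nabla(2b-4e)$ for $0\le e\le b/2$. In particular, $\nabla(0)$ occurs only if $b$ is even.
\end{lemma}

\begin{proof}
Under the self-duality of $k^2$, the module $\g$ is the kernel of $k^2\otimes k^2\to\Lambda^2(k^2)$. Hence $\g^*\cong S^2(k^2)$. The invariant equation of the Veronese conic gives exact sequences
\[
0\to S^{b-2}\g^*\to S^b\g^*\to\nabla(2b)\to0,
\]
and the result follows by induction on $b$.
\end{proof}

\end{document}
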